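\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\embeds}{\sqsubseteq}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Subg}{\operatorname{Subg}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rng}{\operatorname{rng}}
\setlist[enumerate]{label={\upshape(\roman*)},leftmargin=2.6pc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Universality of embeddability in varieties of groups}
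\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15; Secondary: 20E10, 20K20}
\keywords{Borel reducibility; invariant universality; varieties of groups; torsion-free abelian groups; group embeddability}

\begin{abstract}
We prove that embeddability between the countable groups of a variety is an invariantly universal analytic quasi-order, unless the variety is abelian of finite exponent. In particular this holds for abelian groups, and already for $p$-local torsion-free ones. On the latter class the epimorphism relation is invariantly universal too, which answers a question of Gao, Li, Nies and Paolini. We derive corresponding results for Polish, compact abelian and metric groups.
\end{abstract}

\maketitle

\section{Introduction}

Borel reducibility \cite{FS} compares the complexity of relations on standard Borel spaces. One writes $R\leq_B R'$ if some Borel map $f$ satisfies $x\mathrel{R}y\iff f(x)\mathrel{R'}f(y)$, and $R\sim_B R'$ if there are such reductions in both directions. An analytic quasi-order is \emph{complete} if all analytic quasi-orders reduce to it. Louveau and Rosendal \cite{LR} proved that embeddability between countable graphs is complete. Friedman and Motto Ros \cite{FMR} found that it has a stronger property, which was later given a name.

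\begin{definition}[\cite{CMMR}]
An analytic quasi-order $S$ on a standard Borel space of structures is \emph{invariantly universal} if for every analytic quasi-order $R$ there is a Borel set $B$, closed under isomorphism, such that $S\restriction B\sim_B R$.
\end{definition}

For countable groups, completeness of embeddability is due to Williams \cite{Wil} and invariant universality to Calderoni and Motto Ros \cite{CMR}, who also treated Polish groups and metric groups. Genevois and Paolini \cite{GP} recently obtained invariant universality on a class of complete perfect groups, and also for the epimorphism relation. These proofs use small cancellation and do not apply to groups satisfying a law.

Less is known in the presence of laws. Calderoni and Thomas \cite{CT} showed that embeddability between torsion-free abelian groups is complete. Isomorphism on this class is Borel complete \cite{PS1,LU}, and Paolini and Shelah \cite{PS2} showed that their reduction is faithful and also reduces graph embeddability to \emph{pure} embeddability. Mekler's construction \cite{Mek} gives Borel completeness of isomorphism for groups of class two and odd prime exponent. To our knowledge, invariant universality of embeddability has not been established for any proper variety of groups. We settle the problem for all varieties.

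\begin{theorem}\label{thm:main}
The following are equivalent for a variety of groups $\VV$.
\begin{enumerate}
\item $\VV$ is not an abelian variety of finite exponent.
\item There is a classwise Borel embedding of the countable graphs into the countable groups of $\VV$ which also reduces embeddability to embeddability.
\item Embeddability between the countable groups of $\VV$ is invariantly universal.
\item Embeddability between the countable groups of $\VV$ is complete.
\item $\VV$ contains uncountably many non-isomorphic countable groups.
\end{enumerate}
\end{theorem}

A classwise Borel embedding is a reduction of isomorphism which has a Borel inverse on the isomorphism closure of its range (Definition~\ref{def:cbe}). So (ii) also shows that all these varieties are faithfully Borel complete. The theorem covers abelian groups, nilpotent groups of any given class, and the Burnside varieties of exponent at least $3$. It also covers the non-abelian varieties all of whose finite groups are abelian, which exist by a theorem of Olshanskii \cite{Ols}. In the abelian case we prove more.

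\begin{theorem}\label{thm:ab}
For every prime $p$, both embeddability and the epimorphism relation are invariantly universal on the class of countable torsion-free $\ZZ_{(p)}$-modules.
\end{theorem}

Gao, Li, Nies and Paolini \cite[Question 1.2]{GLNP} asked whether the epimorphism relation on countable abelian groups is complete. Theorem~\ref{thm:ab} gives a positive answer.

Several known ideas enter the proofs. The tree of types of tuples comes from \cite{FS}, and the linearization of graph embeddings is in the spirit of \cite{Prz,CT,SU}. Lemma~\ref{lem:frame} adapts an amalgamation construction of Laskowski and Ulrich \cite{LU} to arbitrary countable fields and to injections. Coding subspaces by $p$-adic numbers, and operators by finitely many subspaces, goes back to Corner \cite{Cor} and Brenner \cite{Bre}. The main additional task is to control \emph{all} group embeddings. In varieties of finite exponent these respect the coded structure only up to finite errors.

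Section~\ref{sec:prelim} gives a criterion for a map to be a classwise Borel embedding. Section~\ref{sec:countable} proves Theorem~\ref{thm:main}. In Section~\ref{sec:top} we complete the proof of Theorem~\ref{thm:ab} and consider Polish, compact and metric groups.

\section{Preliminaries}\label{sec:prelim}

Let $X_{Gr}$ and $X_{Gp}$ be the spaces of graphs and of groups with domain $\NN$, and let $\embeds$ denote embeddability. The letters $\Gamma,\Delta$ range over $X_{Gr}$. For $\sigma\in S_\infty$, the graph $\sigma\Gamma$ is the one for which $\sigma\colon\Gamma\to\sigma\Gamma$ is an isomorphism. The \emph{$\Gamma$-type} of a finite sequence of vertices records its length and which entries are equal or adjacent in $\Gamma$. A set of structures is \emph{invariant} if it is closed under isomorphism. The isomorphism class of a single countable structure is Borel \cite[15.14]{Kec}.

We write $k[Z]$ for the free $k$-module with basis $Z$, and extend maps between bases linearly. Each family $(G_\Gamma)$ below consists of infinite subgroups or quotients of a fixed countable group, depending on $\Gamma$ in a Borel way. We may thus regard $\Gamma\mapsto G_\Gamma$ as a Borel map into $X_{Gp}$. Cosets are coded by their least elements.

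\begin{theorem}[\cite{FMR}]\label{thm:FMR}
For every analytic quasi-order $R$ there is an invariant Borel set $B\subseteq X_{Gr}$ with ${\embeds}\restriction B\sim_B R$.
\end{theorem}

\begin{definition}[cf.\ \cite{FMR}]\label{def:cbe}
A Borel map $\Gamma\mapsto G_\Gamma$ is a \emph{classwise Borel embedding} if $\Gamma\cong\Delta\iff G_\Gamma\cong G_\Delta$, the set $Y$ of groups isomorphic to some $G_\Gamma$ is Borel, and there is a Borel map $\Psi\colon Y\to X_{Gr}$ with $G_{\Psi(H)}\cong H$ for all $H\in Y$.
\end{definition}

If such a map reduces $\embeds$ to an isomorphism-invariant analytic quasi-order $S$, then $S\restriction Y$ is invariantly universal. Indeed, for $B$ as in Theorem~\ref{thm:FMR}, the set $\Psi^{-1}(B)$ is Borel and invariant, and $S\restriction\Psi^{-1}(B)\sim_B{\embeds}\restriction B$.

To recognize classwise Borel embeddings we use the following data.
\begin{itemize}[leftmargin=2pc]
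\item A countably infinite set $B$, a closed subgroup $\KK$ of $\operatorname{Sym}(B)$, and a surjective homomorphism $g\mapsto\bar g$ from $\KK$ to $S_\infty$.
\item For each $H$ in an invariant Borel set containing all $G_\Gamma$, a section $V(H)=A(H)/A_0(H)$ of $H$. The subgroups $A(H)$ and $A_0(H)$ depend on $H$ in a Borel way and are preserved by isomorphisms. The groups $V(G_\Gamma)$ are modules over a fixed countable ring.
\item Injections $\iota_\Gamma\colon B\to V(G_\Gamma)$.
\end{itemize}
An isomorphism $\varphi\colon G_\Gamma\to H$ induces $\varphi_*\colon V(G_\Gamma)\to V(H)$. We call the maps $\varphi_*\iota_\Gamma$ the \emph{$\Gamma$-markings} of $H$.

\begin{lemma}\label{lem:crit}
The map $\Gamma\mapsto G_\Gamma$ is a classwise Borel embedding provided that:
\begin{enumerate}[label={\upshape(M\arabic*)}]
\item the relation ``$f$ is a $\Gamma$-marking of $H$'' is Borel in $(H,\Gamma,f)$;
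\item for all $g\in\KK$ and all $\Gamma$, the map $\iota_{\bar g\Gamma}\,g$ is a $\Gamma$-marking of $G_{\bar g\Gamma}$;
\item every $\Gamma$-marking of $G_\Delta$ has the form $\lambda\iota_\Delta g$, where $\lambda$ is a scalar, $g\in\KK$ and $\bar g\Gamma=\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M2) and (M3), $\Gamma\cong\Delta\iff G_\Gamma\cong G_\Delta$. Markings are coded by injections $B\to\NN$. Every such injection is uniquely a bijection $B\to\NN$ followed by an increasing map. The cosets of $\KK$ have a Borel transversal \cite[12.17]{Kec}. Hence there is a Borel set $\mathcal T$ such that for each injection $f$ there is exactly one $g\in\KK$ with $fg\in\mathcal T$.

Let $Z$ be the Borel set of triples $(H,\Gamma,f)$ such that $f\in\mathcal T$ is a $\Gamma$-marking of $H$. Suppose that $\psi\colon G_\Delta\to H$ is an isomorphism. By (M2), $\psi_*\iota_\Delta g$ is a $\bar g^{-1}\Delta$-marking of $H$ for every $g\in\KK$, so the section $Z_H$ is nonempty. By (M3), each element of $Z_H$ has the form $(\bar g^{-1}\Delta,\psi_*\lambda\iota_\Delta g)$, and each $\lambda$ occurs with at most one $g$. Thus $Z$ has countable sections and projects onto $Y$. The Luzin--Novikov theorem \cite[18.10]{Kec} shows that $Y$ is Borel and provides $\Psi$.
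\end{proof}

\section{Embeddability between countable groups}\label{sec:countable}

We first reduce Theorem~\ref{thm:main} to four cases.

\begin{lemma}\label{lem:cases}
A variety $\VV$ which is not abelian of finite exponent contains one of the following:
\begin{enumerate}[label={\upshape(\alph*)}]
\item all abelian groups;
\item the unitriangular group $UT_3(\FF_p)$, for some prime $p$;
\item the wreath product $C_p\wr C_q$, for some primes $p\neq q$;
\item an infinite finitely generated simple torsion group.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ZZ\in\VV$, then (a) holds. So assume that $\VV$ is non-abelian of finite exponent.

Suppose that $\VV$ has a finite non-abelian member, and let $H$ be one of least order. Its proper subgroups and quotients are abelian. By Miller and Moreno \cite{MM}, either $H$ is a $p$-group, or $H=F\rtimes C$, where $F$ is an elementary abelian $p$-group and $C$ is a cyclic $q$-group, $q\neq p$, acting irreducibly.

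In the first case $H'$ lies in every nontrivial normal subgroup, so it is central of order $p$, and all $p$-th powers are central. Take non-commuting $a,b\in H$, and put $x=(a,a,1)$ and $y=(b,1,b)$ in $H^3$. Then $[x,y]=([a,b],1,1)\notin\langle x^p,y^p\rangle$. Hence $\langle x,y\rangle/\langle x^p,y^p\rangle$ is generated by two elements of order $p$ whose commutator is central of order $p$, so it is $UT_3(\FF_p)$.

In the second case minimality gives $C=C_q$. The module $\FF_p[C_q]$ is a direct sum of irreducible modules, each trivial or obtained from $F$ by an automorphism of $C_q$. So $C_p\wr C_q$ embeds into a product of copies of $H$ and $C_p$.

Finally, suppose that all finite groups in $\VV$ are abelian, and let $H\in\VV$ be non-abelian and $2$-generated. The group $H/H''$ is finitely generated, solvable and torsion, hence finite, hence abelian. So $H'$ is nontrivial, perfect and finitely generated. A simple quotient of $H'$ is non-abelian and therefore infinite.
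\end{proof}

\subsection{Vector spaces with distinguished subspaces}\label{sec:linear}

Fix a countable field $k$, and let $I=\NN^{<\NN}$.

\begin{lemma}\label{lem:frame}
There are a countable set $X$, a surjection $\pi\colon X\to I$ and subspaces $U_n\leq k[X]$, $n\in\NN$, with the following properties.
\begin{enumerate}
\item A nonzero vector lies in some $U_n$ if and only if its support has at least two elements.
\item For every injection $h\colon I\to I$ there is an injection $g\colon X\to X$ with $\pi g=h\pi$ and $g^{-1}(U_n)=U_n$ for all $n$. If $h$ is bijective, $g$ can be chosen bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a bijection $u$ between finite subsets of $X$ a \emph{partial isomorphism} if it maps $U_n\cap k[\dom u]$ onto $U_n\cap k[\rng u]$ for all $n$. It suffices to arrange (i) together with the following property:
\begin{quote}
for every partial isomorphism $u$, every $x\notin\dom u$ and every $t\in I$, there is $y$ such that $\pi(y)=t$ and $u\cup\{(x,y)\}$ is a partial isomorphism.
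\end{quote}
Then $\pi$ is onto, and (ii) follows by a forth, or back-and-forth, construction.

We build $X$ one point at a time, starting from a singleton with all $U_n=0$. At each stage (i) holds, infinitely many $U_n$ are zero, and the traces of the $U_n$ on earlier stages are unchanged. By bookkeeping, it is enough to deal with one triple $(u,x,t)$ from the current finite set $X_0$.

Add a new point $y$ with $\pi(y)=t$, and put $u'=u\cup\{(x,y)\}$, $V_1=k[X_0]$ and $V_2=k[\rng u']$. The subspaces $U_n\leq V_1$ and $U_n'=u'(U_n\cap k[\dom u'])\leq V_2$ have the same trace on $V_1\cap V_2=k[\rng u]$. Therefore $U_n+U'_n$ meets $V_1$ in $U_n$ and meets $V_2$ in $U_n'$. Replace $U_n$ by $U_n+U_n'$. No basis vector lies in a new $U_n$, and (i) holds within $V_1\cup V_2$. For each line which still violates (i), choose its own index $n$ with $U_n=0$ and redefine $U_n$ to be that line, leaving infinitely many indices unused. These lines meet $V_1$ and $V_2$ trivially. So the old traces are unchanged and $u'$ is a partial isomorphism.
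\end{proof}

Put $B=X\sqcup I$ and $M=k[B]$. Let $\varepsilon\colon M\to k$ be the coefficient of the empty sequence $\emptyset$. For nonempty $t\in I$, let $t^-$ be $t$ without its last entry, and let $t^*$ be the sequence consisting of that entry alone. To a graph $\Gamma$ we attach subspaces $M^\Gamma_m\leq M$, $m\in\NN$. The first three are $M_0^\Gamma=M_1^\Gamma=M$ and $M_2^\Gamma=\ker\varepsilon$. The others list, in an order independent of $\Gamma$, the spaces $k[X]$, $U_n$ and
\begin{align*}
\Pi&=\langle x-\pi(x):x\in X\rangle, & J^\Gamma_\tau&=\langle t\in I: t\text{ has $\Gamma$-type }\tau\rangle,\\
P_n&=\langle t-t^-:|t|=n+1\rangle\quad(n\geq0), & P^*_n&=\langle t-t^*:|t|=n+1\rangle\quad(n\geq1).
\end{align*}

An injection $h\colon\NN\to\NN$ acts on $I$ entry by entry. A \emph{lift} of $h$ is an injection $g\colon B\to B$ which acts as $h$ on $I$ and is as in Lemma~\ref{lem:frame}(ii) on $X$. The bijective lifts form a closed group $\KK\leq\operatorname{Sym}(B)$, with a natural surjection $g\mapsto\bar g$ onto $S_\infty$.

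\begin{proposition}\label{prop:linear}
\leavevmode
\begin{enumerate}
\item If $g$ lifts an embedding of $\Gamma$ into $\Delta$, then $g^{-1}(M_m^\Delta)=M_m^\Gamma$ for all $m$.
\item If a linear automorphism $f$ of $M$ satisfies $f(M_m^\Gamma)=M_m^\Delta$ for all $m$, then $f=\lambda g$ with $\lambda\in k^\times$, $g\in\KK$ and $\bar g\Gamma=\Delta$.
\item Let $f\colon M\to M$ be linear and $D\leq M$ finite-dimensional, with $f(M^\Gamma_m)\subseteq M^\Delta_m+D$ for all $m$. If $\ker f$ is finite-dimensional, or if $D=0$ and $f(\emptyset)\neq0$, then $\Gamma\embeds\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Each of $\Pi,P_n,P_n^*$ is the graph of a linear map between two coordinate subspaces, and $g$ commutes with that map. The other cases are immediate.

(ii) By Lemma~\ref{lem:frame}(i), $f(x)=\lambda_xg(x)$ for a permutation $g$ of $X$ and nonzero scalars $\lambda_x$. Since $f$ preserves $k[X]$, $k[I]=\sum_\tau J_\tau$ and $\Pi$, it commutes with $\pi$. Hence also $f(t)=\lambda_tg(t)$ for a permutation $g$ of $I$, and $\lambda_x=\lambda_{\pi(x)}$. This permutation sends $\Gamma$-types to the same $\Delta$-types. Preservation of the $P_n$ and $P_n^*$ gives $\lambda_t=\lambda_{t^-}$, $g(t^-)=g(t)^-$ and $g(t^*)=g(t)^*$. So all the scalars agree, and $g$ acts entry by entry through an isomorphism $\Gamma\to\Delta$.

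(iii) Call $w\in\NN$ \emph{good} if no sequence beginning with $w$ occurs in the support of an element of $D$. Almost all $w$ are good. We claim that for some $v$ and some good $w$, the sequence $(w)$ is in the support of $f((v))$. Let $J$ be the span of the sequences of length one; it is one of the $J_\tau$. Under the first hypothesis $f(J)$ is an infinite-dimensional subspace of $J+D$, and the claim follows. Under the second, $f(\emptyset)$ is a nonzero multiple of $\emptyset$ and $f((0))-f(\emptyset)\in P_0$, so $f((0))$ is a nonzero element of $J$.

For nonempty $t$, let $\mu(t)$ be the part of $f(t)$ supported on sequences beginning with $w$. This projection kills $D$ and preserves the $J^\Delta_\tau$, and the $P_n$ for $n\geq1$. So every sequence in the support of $\mu(t)$ has as its $\Delta$-type the $\Gamma$-type of $t$. Moreover $\mu(t)-\mu(t^-)\in P_{|t|-1}$ when $|t|\geq2$. Thus every sequence in the support of $\mu(t^-)$ has an extension in the support of $\mu(t)$. Enumerate $\NN$ as $v=v_0,v_1,\dots$, and recursively choose $w=w_0,w_1,\dots$ with $(w_0,\dots,w_n)$ in the support of $\mu((v_0,\dots,v_n))$. Then $v_n\mapsto w_n$ embeds $\Gamma$ into $\Delta$.
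\end{proof}

\subsection{Torsion-free abelian groups}\label{sec:tfa}

Take $k=\QQ$. Fix a prime $p$ and $p$-adic integers $\xi_m$, $m\in\NN$, algebraically independent over $\QQ$. For a countable set $Z$ and a sequence $N=(N_m)$ of subspaces spanning $\QQ[Z]$, put
\[
G(N)=\Bigl(\QQ[Z]+\sum_m\xi_mN_m\Bigr)\cap\ZZ_p[Z]\subseteq\QQ_p[Z].
\]
This is a countable torsion-free $\ZZ_{(p)}$-module. It is pure in $\ZZ_p[Z]$, and $\Lambda=\ZZ_{(p)}[Z]$ is dense in it for the $p$-adic topology.

\begin{lemma}\label{lem:corner}
Let $(Z,N)$ and $(Z',N')$ be as above. The homomorphisms $G(N)\to G(N')$ are exactly the restrictions of the $\QQ_p$-linear extensions of those linear maps $f\colon\QQ[Z]\to\QQ[Z']$ with $f(\Lambda)\subseteq\Lambda'$ and $f(N_m)\subseteq N'_m$ for all $m$.
\end{lemma}

\begin{proof}
Such maps clearly give homomorphisms. Conversely, let $\varphi$ be a homomorphism and $x\in\Lambda\cap N_m$. Approximating $\xi_m$ by integers shows that $\varphi(\xi_mx)=\xi_m\varphi(x)$. Write $\varphi(x)=u+\sum_i\xi_iu_i$ with $u\in\QQ[Z']$ and $u_i\in N_i'$. Since $\xi_m\varphi(x)\in G(N')$, algebraic independence gives $u_i=0$ for all $i$ and $u\in N'_m$. As the $N_m$ span, $\varphi(\Lambda)\subseteq\QQ[Z']\cap\ZZ_p[Z']=\Lambda'$. By density, $\varphi$ agrees with the linear extension of $\varphi\restriction\Lambda$.
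\end{proof}

\begin{proposition}\label{prop:tfa}
The map $\Gamma\mapsto G_\Gamma=G((M^\Gamma_m)_m)$ is a classwise Borel embedding, and $\Gamma\embeds\Delta\iff G_\Gamma\embeds G_\Delta$.
\end{proposition}

\begin{proof}
The equivalence follows from Lemma~\ref{lem:corner} and Proposition~\ref{prop:linear}(i),(iii). Apply Lemma~\ref{lem:crit} with $V(H)=H$ and $\iota_\Gamma$ the inclusion of $B$. Conditions (M2) and (M3) follow from Lemma~\ref{lem:corner} and Proposition~\ref{prop:linear}(i),(ii). An isomorphism $G_\Gamma\to H$ is determined by its restriction to $B$. So the set in (M1) is an injective Borel image of a Borel set, and is Borel.
\end{proof}

\subsection{Locally finite groups}

We treat cases (b) and (c) of Lemma~\ref{lem:cases} together, putting $q=p$ in case (b). Take $k=\FF_q$. Let $W=M[y]$ be the space of polynomials with coefficients in $M$, and $W_l$ its subspace of polynomials of degree less than $l$. Put
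\[
U^\Gamma=\bigoplus_mM^\Gamma_my^m,\qquad V=W\oplus W,\qquad \diag A=\{(w,w):w\in A\}.
\]
Let $V^\Gamma_1,\dots,V^\Gamma_{10}$ be the subspaces of $V$ in the following four chains:
\begin{gather*}
\{(w,yw):w\in W\};\qquad U^\Gamma\oplus0\subset W\oplus0;\qquad 0\oplus W_1\subset0\oplus W_2\subset0\oplus W;\\
\diag W_1\subset\diag W_2\subset\diag W_3\subset\diag W.
\end{gather*}
Let $\LL^\Gamma$ consist of these ten spaces together with $0$ and $V$. Members of different chains intersect trivially, so $\LL^\Gamma$ is closed under intersection. All proper inclusions in $\LL^\Gamma$ have infinite index, so distinct members are not commensurable. As a poset, $\LL^\Gamma$ does not depend on $\Gamma$. It has no nontrivial automorphism, because the four chains have different lengths.

Lifts act on $V$ coefficient by coefficient. If $g$ lifts an embedding of $\Gamma$ into $\Delta$, then $g^{-1}(V_j^\Delta)=V_j^\Gamma$ for all $j$.

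\begin{lemma}\label{lem:ten}
Let $f\colon V\to V$ be linear.
\begin{enumerate}
\item If each $V_j^\Gamma$ is commensurable with the preimage under $f$ of a member of $\LL^\Delta$, then $\Gamma\embeds\Delta$.
\item If $f$ is invertible and maps $\LL^\Gamma$ onto $\LL^\Delta$, then $f=\lambda g$ with $\lambda\in k^\times$, $g\in\KK$ and $\bar g\Gamma=\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Taking intersections, we see that every $A\in\LL^\Gamma$ is commensurable with the preimage of a member of $\LL^\Delta$. For $A=0$ this shows that $\ker f$ is finite. Let $\theta(A)$ be the least member of $\LL^\Delta$ whose preimage contains a finite index subspace of $A$. Then $A$ is commensurable with $f^{-1}(\theta(A))$, so $\theta$ is injective. It also preserves inclusion. An injective order-preserving self-map of a finite poset is an automorphism, so $\theta(V_j^\Gamma)=V_j^\Delta$. Hence there is a finite $D\leq V$ with $f(V^\Gamma_j)\subseteq V_j^\Delta+D$ for all $j$.

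Let $D_0\leq M$ be spanned by the coefficients of the components of the elements of $D$. Let $\bar f$ be $f$ followed by reduction of coefficients modulo $D_0$. Then $\bar f$ maps each $V_j^\Gamma$ into the reduction of $V_j^\Delta$. The spaces $W\oplus0$, $0\oplus W$ and $\diag W$ show that $\bar f=f_1\oplus f_1$ for some $f_1\colon W\to(M/D_0)[y]$. The first chain shows that $f_1$ commutes with $y$. The space $0\oplus W_1$ then shows that $f_1$ applies a linear map $f_0\colon M\to M/D_0$ to each coefficient. Finally, $U^\Gamma\oplus0$ gives $f_0(M^\Gamma_m)\subseteq(M^\Delta_m+D_0)/D_0$ for all $m$.

If $f_0(x)=0$, then $f(0,x)\in(0\oplus W_1)+D$ reduces to zero, so it lies in the finite set $(0\oplus D_0)+D$. Thus $\ker f_0$ is finite. Lift $f_0$ to a linear map $M\to M$ and apply Proposition~\ref{prop:linear}(iii).

(ii) Rigidity of the poset gives $f(V_j^\Gamma)=V_j^\Delta$. Apply the preceding computation with $D=0$ to $f$ and $f^{-1}$, and use Proposition~\ref{prop:linear}(ii).
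\end{proof}

If $p\neq q$, let $E_j^\Gamma$ be the group algebra $\FF_p[V/V_j^\Gamma]$. If $p=q$, let it be the quotient of this algebra by the square of its augmentation ideal. Let $e_j$ be its identity element. The group $V$ acts on $E_j^\Gamma$ by multiplication. When $p=q$, we have $E_j^\Gamma=\FF_pe_j\oplus V/V_j^\Gamma$, where $v\cdot e_j=e_j+(v+V_j^\Gamma)$ and the action on the second summand is trivial. Define
\[
E^\Gamma=\bigoplus_{j=1}^{10}E_j^\Gamma,\qquad G_\Gamma=E^\Gamma\rtimes V.
\]

\begin{proposition}\label{prop:lf}
The groups $G_\Gamma$ lie in the variety generated by $C_p\wr C_q$ if $p\neq q$, and by $UT_3(\FF_p)$ if $p=q$. The map $\Gamma\mapsto G_\Gamma$ is a classwise Borel embedding, and $\Gamma\embeds\Delta\iff G_\Gamma\embeds G_\Delta$.
\end{proposition}

\begin{proof}
A linear functional on $V/V_j^\Gamma$ induces a homomorphism from $G_\Gamma$ to the named finite group, trivial on $E^\Gamma_i$ for $i\neq j$. These homomorphisms separate points. For $p\neq q$ this uses the fact that the characters of a finite abelian $q$-group over $\overline{\FF}_p$ separate the elements of its group algebra. The first assertion follows.

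For $x\in E^\Gamma$ let $\Stab(x)$ be its stabilizer in $V$. The stabilizer of an element of $E_j^\Gamma$ is either $V$ or a finite extension of $V_j^\Gamma$. Hence every $\Stab(x)$ contains a member of $\LL^\Gamma$ with finite index. Also $\Stab(e_j)=V_j^\Gamma$, and $0$ and $V$ are stabilizers. Therefore
\begin{equation}\label{eq:stab}
\LL^\Gamma\text{ is the set of stabilizers minimal in their commensurability class.}
\end{equation}

Next we recover $V$ from the group. If $p\neq q$, put $E(H)=\{h\in H:h^p=1\}$ and $V(H)=H/E(H)$, for those $H$ in which $E(H)$ is an abelian subgroup. Then $E(G_\Gamma)=E^\Gamma$ and $V(G_\Gamma)=V$.

If $p=q$, put $V(H)=FC(H)/Z(H)$, where $FC(H)$ consists of the elements with finitely many conjugates. Let $Z=\bigoplus_jV/V_j^\Gamma\leq E^\Gamma$. The subgroup $Z\times V$ is abelian of finite index in $G_\Gamma$. For $x\in E^\Gamma$ and $u\in V$, the centralizer of $xu$ meets $Z\times V$ in $Z\times\Stab(x)$, which has infinite index if $x\notin Z$. Hence $FC(G_\Gamma)=Z\times V$ and $Z(G_\Gamma)=Z$, and again $V(G_\Gamma)=V$.

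In both cases the family of stabilizers in $V(G_\Gamma)$ is determined by the abstract group.

A lift of an embedding $\Gamma\to\Delta$ induces injections $V/V^\Gamma_j\to V/V_j^\Delta$, and hence an embedding $G_\Gamma\to G_\Delta$. Conversely, let $\varphi\colon G_\Gamma\to G_\Delta$ be an embedding. If $p\neq q$, then $\varphi(E^\Gamma)\subseteq E^\Delta$, so $\varphi$ induces a linear map $f$ from $V_0=V$ to $V$. If $p=q$, then $V_0=\{v\in V:\varphi(v)\in FC(G_\Delta)\}$ has finite index in $V$, and $\varphi$ induces a linear map $f\colon V_0\to V$. Write $\varphi(e_j)=x_ju_j$ with $x_j\in E^\Delta$ and $u_j\in V$, where $u_j$ is trivial if $p\neq q$. For $v\in V_0$,
\[
v\in V_j^\Gamma\iff[\varphi(v),\varphi(e_j)]=1\iff f(v)\in\Stab(x_j).
\]
Extend $f$ linearly to $V$. Lemma~\ref{lem:ten}(i) gives $\Gamma\embeds\Delta$.

It remains to apply Lemma~\ref{lem:crit}. We use the basis $\{(by^n,0),(0,by^n):b\in B,\ n\in\NN\}$ of $V$, on which $\KK$ acts as a closed permutation group. Condition (M2) is clear, and (M3) follows from \eqref{eq:stab} and Lemma~\ref{lem:ten}(ii). For (M1), we may assume that $f$ extends to an isomorphism $V\to V(H)$, a Borel condition.

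Let $p\neq q$. Then $f$ is a $\Gamma$-marking if and only if, for some $e'_1,\dots,e'_{10}\in E(H)$, the map $e_j\mapsto e_j'$ extends to an isomorphism of $V$-modules $E^\Gamma\to E(H)$. Indeed, $H$ splits over $E(H)$. It is an increasing union of finite groups, and the union of an increasing sequence of their Sylow $q$-subgroups is a complement.

Let $p=q$, and let $h_b$ be the least element of the coset $f(b)$. Multiplying the basis vectors of $V$ by arbitrary central elements, while fixing $E^\Gamma$, defines an automorphism of $G_\Gamma$. So $f$ is a $\Gamma$-marking if and only if, for some $e'_1,\dots,e'_{10}\in H$, the assignment $b\mapsto h_b$, $e_j\mapsto e'_j$ extends to an isomorphism $G_\Gamma\to H$.

Both conditions are Borel, since the prescribed elements generate.
\end{proof}

\subsection{Varieties containing an infinite simple group}

Let $\VV$ contain an infinite finitely generated simple group $S$ with an element $a$ of prime order $p$. We first find groups in $\VV$ that can serve as labels.

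\begin{lemma}\label{lem:labels}
There are countable groups $L_n\in\VV$ and elements $a_n\in L_n$ of order $p$, for $n\in\NN$, with the following properties.
\begin{enumerate}[label={\upshape(L\arabic*)}]
\item $L_n$ is perfect, centreless, and the normal closure of a finite set.
\item If $\theta=(\theta_l)_l$ embeds $L_n$ into a finite product $\prod_lL_{n_l}$, then there is $l$ such that $n_l=n$ and $\theta_l(a_n)$ does not centralize $\theta_l(L_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_r$ generate $S$, and let $F$ be the free group of rank $2r$.

\emph{Case 1: $S\times S$ embeds into $S$.} Then $S$ contains pairwise commuting copies $S_i$ of itself, $i\in\NN$. Choose non-commuting $b_i,c_i\in S_i$. For $A\subseteq\NN$ put $x_n=\prod_{i\in A,\,i<n}b_i$. Define embeddings $\alpha,\beta_A$ of $S$ into $S^\NN/\bigoplus_\NN S$ by $\alpha(s)=(s)_n$ and $\beta_A(s)=(x_n^{-1}sx_n)_n$. Then $\beta_A(c_i)$ is $\alpha(b_i^{-1}c_ib_i)$ if $i\in A$, and is $\alpha(c_i)$ otherwise.

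Take a simple quotient of $\langle\alpha(S),\beta_A(S)\rangle$. The two copies of $S$ intersect nontrivially, so both embed into this quotient. The quotient, marked by the images of the $\alpha(s_j)$ and $\beta_A(s_j)$, therefore determines $A$. Consequently the Borel set
\[
\Omega=\{N\trianglelefteq F: F/N\in\VV\text{ is infinite, simple, and has an element of order }p\}
\]
is uncountable. Fix a non-atomic Borel probability measure on $\Omega$. The group $F/N$ embeds into $F/N'$ exactly when $N=w^{-1}(N')$ for one of the countably many endomorphisms $w$ of $F$. By Fubini's theorem this Borel relation is null. Hence there are $N_n\in\Omega$ such that none of the groups $L_n=F/N_n$ embeds into another. Choose any $a_n\in L_n$ of order $p$. An embedding of a simple group into a product is injective on some coordinate, so (L2) holds.

\emph{Case 2: $S\times S$ does not embed into $S$.} We shall use the following consequence.
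\begin{quote}
$(*)$ A homomorphism into $S$ is trivial on at least one of any two commuting copies of $S$.
\end{quote}
Choose distinct $g_i\in S$, $i\in\NN$. Let $\kappa_i\colon F\to S$ send the generators to $s_1,\dots,s_r$, $g_i^{-1}s_1g_i,\dots,g_i^{-1}s_rg_i$. The kernels $N_i$ are distinct, because $S$ is centreless. For $w\in\operatorname{End}(F)$ define a partial function $w^*$ on $\NN$ by
\[
w^*(j)=i\iff w^{-1}(N_j)=N_i.
\]
By Ramsey's theorem, every infinite set has an infinite subset containing no distinct $i,j$ with $w^*(j)=i$. Diagonalizing over all $w$, we obtain an infinite $A\subseteq\NN$ with the following property.
\begin{quote}
$(**)$ For each $w$, only finitely many $i\in A$ equal $w^*(j)$ for some $j\in A\setminus\{i\}$.
\end{quote}

Partition $A$ into infinite sets $A_n$. For $x\in F$ let $\hat x\in S^{A_n\times\NN}$ be given by $\hat x(i,k)=\kappa_i(x)$. Let $L_n$ be generated by the $\hat x$ and the coordinate subgroups $S_{(i,k)}$, and let $a_n\in L_n$ be the constant function $a$. The group $\hat F$ is generated by two copies of $S$, and its normal closure is $L_n$. So (L1) holds.

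Let $\theta$ be as in (L2). For each $l$ choose $w_l\in\operatorname{End}(F)$ such that $\theta_l(\hat x)$ and $\widehat{w_l(x)}$ differ in only finitely many coordinates, for each generator $x$ of $F$. Then, outside a finite set of exceptional triples $(l,j,k')$,
\[
\theta_l(\hat x)(j,k')=\kappa_j(w_l(x))\qquad\text{for all }x\in F.
\]
By $(**)$, choose $i\in A_n$ which is not $w_l^*(j)$ for any $l$ and any $j\in A\setminus\{i\}$. Each $S_{(i,k)}$ is mapped nontrivially to some coordinate. By $(*)$, different values of $k$ use different coordinates. So there are $d=(i,k)$ and a non-exceptional $(l,j,k')$ such that $\rho(z)=\theta_l(z)(j,k')$ is injective on $S_d$.

Write $\hat x=x'x''$, where $x'\in S_d$ and $x''(d)=1$. The elements $x''$ form a group generated by two copies of $S$ which commute with $S_d$. By $(*)$, $\rho(x'')=1$. Thus $\kappa_j(w_l(x))=\rho(x')$, which is trivial exactly when $\kappa_i(x)=1$. This says that $w_l^*(j)=i$. Therefore $j=i$ and $n_l=n$. Finally, $[a_n,S_d]$ is a nontrivial subgroup of $S_d$, so $\theta_l$ does not kill it.
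\end{proof}

Let $T=(\NN\times\NN)^{<\NN}$ and $\widehat T=T\cup(\NN\times\NN)^\NN$. The first coordinates of the entries of a sequence are its \emph{vertices}, and its $\Gamma$-type is that of its sequence of vertices. Let $\KK$ now be the closed group of tree automorphisms $g$ of $T$ for which there is $\bar g\in S_\infty$ such that the vertices of $g(t)$ are always obtained by applying $\bar g$ to those of $t$.

Let $V$ be the $\FF_p$-space with basis $(e_t)_{t\in T}$, and give $V^*=\FF_p^T$ its compact topology. For $z\in\widehat T$ define $\chi_z\in V^*$ by $\chi_z(e_t)=1$ if $t\subseteq z$, and $\chi_z(e_t)=0$ otherwise. This identifies $\widehat T$ with a closed subset of $V^*$. The cones $\{z:t\subseteq z\}$ are clopen. The sequences of length at most $n$ form a closed set, in which those of length $n$ are isolated. The $\chi_t$, $t\in T$, are linearly independent and separate the points of $V$.

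We define sets $Y_\gamma^\Gamma\subseteq V^*\setminus\{0\}$, indexed by countably many \emph{colours} $\gamma$:
\begin{enumerate}[label={\upshape(C\arabic*)}]
\item for each type $\tau$, the set of all $\chi_t$ with $t$ of $\Gamma$-type $\tau$;
\item for each $n\geq1$, the set of all $\chi_s+\chi_t$ with $|t|=n$ and $s=t^-$;
\item for each $n\geq2$, the set of all $\chi_s+\chi_t$ with $|s|=1$, $|t|=n$, where $s$ and $t$ have the same last vertex.
\end{enumerate}
Let $\widehat Y^\Gamma_\gamma$ be the set of nonzero multiples of elements of the closure of $Y^\Gamma_\gamma$. For linear $f\colon V\to V$ write $f^*(\chi)=\chi\circ f$.

\begin{lemma}\label{lem:tree}
Let $f\colon V\to V$ be linear.
\begin{enumerate}
\item If $Y^\Gamma_\gamma\subseteq f^*(\widehat Y^\Delta_\gamma)$ for all $\gamma$, then $\Gamma\embeds\Delta$.
\item If $f$ is invertible and $\widehat Y^\Gamma_\gamma=f^*(\widehat Y^\Delta_\gamma)$ for all $\gamma$, then there are $\lambda\in\FF_p^\times$ and $g\in\KK$ with $\bar g\Gamma=\Delta$ and $f(e_t)=\lambda e_{g(t)}$ for all $t$.
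\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t\in T$ of $\Gamma$-type $\tau$, choose $\sigma(t)$ in the closure of $Y^\Delta_\tau$ such that $f^*(\chi_{\sigma(t)})$ is a nonzero multiple of $\chi_t$. Then $|\sigma(t)|\leq|t|$, and in case of equality $\sigma(t)$ has $\Delta$-type $\tau$. Let $Z$ be the closure of $\sigma[T]$ in $\widehat T$, and put
\[
Z_t=\{z\in Z:\chi_z(f(e_t))\neq0\}.
\]
This set is clopen in $Z$, and $\sigma(u)\in Z_t\iff t\subseteq u$. By density, $Z_t\supseteq Z_u$ when $t\subseteq u$, and $Z_t\cap Z_u=\emptyset$ when $t$ and $u$ are incomparable.

We choose $t_0\subset t_1\subset\cdots$ such that $t_n$ has vertices $0,\dots,n-1$ and $Z_{t_n}$ contains no sequence of length less than $n$. Start with $t_0=\emptyset$. Given $t_n$, the compact set $Z_{t_n}$ is covered by finitely many cones over sequences of length $n$. So it contains only finitely many sequences of length $n$. The sets $Z_{t_n{}^\frown(n,k)}$, $k\in\NN$, are pairwise disjoint subsets of $Z_{t_n}$, so one of them omits all these sequences. This gives $t_{n+1}$.

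Now $\sigma(t_n)\in Z_{t_n}$ has length $n$, so its $\Delta$-type is the $\Gamma$-type of $(0,\dots,n-1)$. An accumulation point $z$ of the $\sigma(t_n)$ lies in every $Z_{t_n}$ and hence is infinite. Each finite initial segment of $z$ is an initial segment of some $\sigma(t_n)$. The vertices of $z$ therefore define an embedding of $\Gamma$ into $\Delta$.

(ii) The isolated points of $\widehat Y^\Gamma_\tau$ are the nonzero multiples of the elements of $Y^\Gamma_\tau$. Since $f^*$ is a homeomorphism, there are a permutation $g$ of $T$, sending $\Gamma$-types to the same $\Delta$-types, and nonzero scalars $\lambda_t$ such that $f^*(\chi_{g(t)})=\lambda_t\chi_t$.

Let $\gamma$ be a colour from (C2) or (C3), involving lengths $m<n$. Suppose that $\lambda\chi_s+\mu\chi_t\in\widehat Y_\gamma$, where $|s|=m$, $|t|=n$ and $\lambda,\mu\neq0$. We claim that $\lambda=\mu$ and $\chi_s+\chi_t\in Y_\gamma$. A nonzero multiple of this functional is a limit of elements $\chi_{s_i}+\chi_{t_i}$ of $Y_\gamma$. By compactness we may assume that $s_i\to s'$ and $t_i\to t'$, where $|s'|\leq m$ and $|t'|\leq n$. Linear independence gives $s'=s$, $t'=t$ and $\lambda=\mu$. Then $s_i=s$ and $t_i=t$ for large $i$, which proves the claim.

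Applying the claim to $f^*$ and its inverse, we see that $g$ and $g^{-1}$ preserve the relations in (C2) and (C3), and that $\lambda_s=\lambda_t$ for related $s,t$. By (C2), $g$ is a tree automorphism and all $\lambda_t$ have one value $\lambda$. Two sequences of length one have the same vertex exactly when they are (C3)-related to a common sequence. So $g$ induces a permutation $\bar g$ of the vertices, and (C3) shows that $g\in\KK$. Preservation of types gives $\bar g\Gamma=\Delta$. Finally, $f(e_s)$ and $\lambda e_{g(s)}$ have the same value under every $\chi_{g(t)}$, so they are equal.
\end{proof}

Partition $\NN$ into infinite sets $N_\gamma$, one for each colour. Put
\[
D^\Gamma=\{(\gamma,\chi,n,k):\chi\in Y_\gamma^\Gamma,\ n\in N_\gamma,\ k\in\NN\}.
\]
For $d=(\gamma,\chi,n,k)$, let $L_d$ be a copy of $L_n$; we call $n$ the \emph{label} of $d$. For $v\in V$ define $\hat v\in\prod_{d\in D^\Gamma}L_d$ by $\hat v(d)=a_n^{\chi(v)}$. If $v\neq0$, then $\hat v$ has infinite support. So the $L_d$ and the $\hat v$ generate a countable group
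\[
G_\Gamma=\Bigl(\bigoplus_{d\in D^\Gamma}L_d\Bigr)\rtimes V\ \leq\ \prod_{d\in D^\Gamma}L_d,
\]
which lies in $\VV$. Its derived subgroup is $\bigoplus_dL_d$, and $G_\Gamma/G_\Gamma'=V$.

\begin{lemma}\label{lem:detect}
If $\varphi\colon G_\Gamma\to G_\Delta$ is an embedding and $f\colon V\to V$ is the induced map on abelianizations, then $Y_\gamma^\Gamma\subseteq f^*(\widehat Y^\Delta_\gamma)$ for all $\gamma$.
\end{lemma}

\begin{proof}
Fix $\chi\in Y_\gamma^\Gamma$ and a finite subspace $V_0\leq V$ on which $\chi$ is nonzero. By compactness, it suffices to find $\xi\in Y^\Delta_\gamma$ such that $f^*(\xi)$ and $\chi$ are nonzero multiples of each other on $V_0$.

There are only finitely many $d'\in D^\Delta$ at which $\varphi(\hat v)$ and $\widehat{f(v)}$ differ for some $v\in V_0$. Choose $n\in N_\gamma$ which is not the label of any of them, and let $d=(\gamma,\chi,n,0)$. By (L1), $\varphi(L_d)$ is contained in a product of finitely many factors $L_{d'}$. By (L2), there is $d'=(\gamma,\xi,n,k)$ such that the $d'$-coordinate $\rho$ of $\varphi$ maps $a_n\in L_d$ to an element which does not centralize $\rho(L_d)$.

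Let $v\in V_0$ with $\chi(v)\neq0$. Then $\hat v$ acts on $L_d$ as $a_n^{\chi(v)}$, so $\rho(\hat v)$ acts nontrivially on $\rho(L_d)$. By the choice of $n$, we have $\rho(\hat v)=a_n^{\xi(f(v))}$, so $\xi(f(v))\neq0$. Thus, on $V_0$, the kernel of $f^*(\xi)$ is contained in the hyperplane $\ker\chi$. The two kernels coincide, as required.
\end{proof}

The groups $L_n$ may be directly decomposable, so the factors $L_d$ need not be recoverable from $G_\Gamma$. To verify (M1) we work with all direct factors at once.

The direct factors of a centreless group $H$ form a Boolean algebra under intersection and product, with centralizers as complements. Indeed, let $H=P\times P^*=R\times R^*$, and let $x$ be the $P$-component of an element of $R$. Then $[x,H]\subseteq R$, and since $H/R\cong R^*$ is centreless, $x\in R$.

Call a direct factor $P$ of $H$ a \emph{piece} if $P\leq H'$ and $P$ is the normal closure of a finite set. The pieces form an ideal of this Boolean algebra. Pieces are \emph{disjoint} if they intersect trivially. The \emph{type} of $P$ over a finite tuple $\bar h$ from $H$ is the isomorphism type of $P$ with the $P$-components of $\bar h$ as constants. A type is \emph{frequent} over $\bar h$ if every piece is disjoint from some piece of that type. Call $H$ \emph{tame} if:
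\begin{enumerate}[label={\upshape(T\arabic*)}]
\item $C_H(H')=1$, and $H'$ is the union of the pieces;
\item each piece is isomorphic to a piece of a finite product of groups $L_n$;
\item for each $\bar h$ there is a piece $E$, trivial when $\bar h$ is empty, such that every piece disjoint from $E$ has a frequent type over $\bar h$.
\end{enumerate}

By (T1), the frequent types over $\bar h$ depend only on $\bar h$ modulo $H'$. By (T2), all types belong to a fixed countable list, and each member of the list is a Borel isomorphism class. Since pieces are coded by finite sets, tameness and frequency are Borel conditions.

Each $G_\Gamma$ is tame. Every $L_d$ is a direct factor, and every piece lies in a product of finitely many $L_d$; this gives (T1) and (T2). For (T3) we may assume that $\bar h$ consists of elements $\hat v$. Then increasing the last index $k$ of the finitely many relevant $d$ moves a piece arbitrarily far without changing its type.

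\begin{lemma}\label{lem:match}
Let $G$ and $H$ be countable tame groups. An isomorphism $f\colon G/G'\to H/H'$ is induced by an isomorphism $G\to H$ if and only if the same types are frequent over any two tuples which correspond under $f$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, enumerate $G$ as $g_0,g_1,\dots$ and choose $h_i\in f(g_iG')$. Choose pieces $1=E_0\leq E_1\leq\cdots$ with union $G'$ such that $E_n$ witnesses (T3) for $(g_i)_{i<n}$. Choose pieces $E_n^*$ of $H$ in the same way for $(h_i)_{i<n}$.

We construct pairwise disjoint pieces $P_m$ of $G$, pairwise disjoint pieces $P_m^*$ of $H$, and isomorphisms $\theta_m\colon P_m\to P_m^*$. Before stage $n$, the pieces chosen so far cover $E_n$ and $E_n^*$. Let $P_{2n}$ be the part of $E_{n+1}$ complementary to the pieces already chosen. It is disjoint from $E_n$, so its type over $(g_i)_{i<n}$ is frequent. Choose a piece $P_{2n}^*$, disjoint from the earlier ones, with the same type over $(h_i)_{i<n}$, and let $\theta_{2n}$ witness this. Then define $P^*_{2n+1}$, $P_{2n+1}$ and $\theta_{2n+1}$ symmetrically, starting from $E^*_{n+1}$.

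We obtain $G'=\bigoplus_mP_m$ and $H'=\bigoplus_mP_m^*$. By (T1), taking components embeds $G$ into $\prod_mP_m$ and $H$ into $\prod_mP^*_m$. The isomorphism $\prod_m\theta_m$ maps $G'$ onto $H'$. It sends $g_i$ to an element which differs from $h_i$ in finitely many coordinates, and so lies in $h_iH'$. Hence it maps $G$ onto $H$ and induces $f$.
\end{proof}

\begin{proposition}\label{prop:simple}
The map $\Gamma\mapsto G_\Gamma\in\VV$ is a classwise Borel embedding, and $\Gamma\embeds\Delta\iff G_\Gamma\embeds G_\Delta$.
\end{proposition}

\begin{proof}
An embedding $\Gamma\to\Delta$, applied to vertices, gives an injection $g\colon T\to T$. Let $f(e_t)=e_{g(t)}$. Replacing each $\chi_t$ by $\chi_{g(t)}$ defines injections $\chi\mapsto\chi^g$ from $Y^\Gamma_\gamma$ to $Y_\gamma^\Delta$, with $f^*(\chi^g)=\chi$. So the map $f$ and the identifications $L_{(\gamma,\chi,n,k)}\to L_{(\gamma,\chi^g,n,k)}$ define an embedding of semidirect products $G_\Gamma\to G_\Delta$. The converse implication follows from Lemmas~\ref{lem:detect} and~\ref{lem:tree}(i).

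Apply Lemma~\ref{lem:crit} with $B=T$, $V(H)=H/H'$ and $\iota_\Gamma(t)=e_t$. The construction just given, applied to $g\in\KK$, proves (M2). For an isomorphism $G_\Gamma\to G_\Delta$, Lemma~\ref{lem:detect} gives $\widehat Y_\gamma^\Gamma\subseteq f^*(\widehat Y_\gamma^\Delta)$, since the right side is compact and closed under nonzero scalars. The inverse isomorphism gives the reverse inclusion. So (M3) follows from Lemma~\ref{lem:tree}(ii). Finally, a map $T\to H/H'$ is a $\Gamma$-marking exactly when $H$ is tame and the map extends to an isomorphism $V\to H/H'$ satisfying the condition of Lemma~\ref{lem:match}. This is Borel, so (M1) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:cases} and Propositions~\ref{prop:tfa}, \ref{prop:lf} and~\ref{prop:simple} give (i)$\Rightarrow$(ii). The remark after Definition~\ref{def:cbe} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are clear. By Pr\"ufer's theorem, an abelian group of exponent $n$ is a direct sum of cyclic groups of orders dividing $n$. There are only countably many countable such groups up to isomorphism, so (v)$\Rightarrow$(i).
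\end{proof}

\section{Topological groups}\label{sec:top}

For a Polish group $\mathbf G$, let $\Subg(\mathbf G)$ be the standard Borel space of its closed subgroups. Invariance now refers to topological isomorphism, or to isometric isomorphism in the metric case.

\subsection{Polish groups}

As in \cite{CMR}, the space of Polish groups is $\Subg(\mathbf W)$ for a universal Polish group $\mathbf W$. The invariant universality theorem of that paper uses non-abelian groups, whereas completeness was already known for abelian Polish groups \cite{FLR}.

\begin{theorem}\label{thm:polish}
If $\VV$ is not abelian of finite exponent, then topological embeddability between the Polish groups in $\VV$ is invariantly universal. In particular this holds for abelian Polish groups.
\end{theorem}

\begin{proof}
By \cite[Section 4.1]{CMR}, the infinite discrete groups form an invariant Borel subset of $\Subg(\mathbf W)$, and on it there is a Borel map to $X_{Gp}$ which preserves the underlying group up to isomorphism. In the other direction, the regular representation, followed by a fixed topological embedding $S_\infty\to\mathbf W$, assigns to each $H\in X_{Gp}$ a discrete copy of $H$ in a Borel way. For discrete groups, topological and algebraic embeddings coincide. So the preimages under the first map of the sets given by Theorem~\ref{thm:main}(iii) are as required.
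\end{proof}

We do not know whether Theorem~\ref{thm:polish} extends to the nontrivial abelian varieties of finite exponent. Discrete groups cannot witness this.

\subsection{Epimorphisms and compact abelian groups}

We return to the notation of Subsection~\ref{sec:tfa}, with $\Lambda=\ZZ_{(p)}[B]$. For finite nonempty $J\subseteq\NN$ put $R_J=(\QQ+\sum_{m\in J}\QQ\xi_m)\cap\ZZ_p$. By Lemma~\ref{lem:corner}, the homomorphisms $R_J\to G_\Delta$ are the maps $r\mapsto rx$ with $x\in\Lambda\cap\bigcap_{m\in J}M_m^\Delta$. Likewise $\operatorname{Hom}(R_J,R_{J'})=0$ unless $J\subseteq J'$. Let $C$ be the direct sum of countably infinitely many copies of each $R_{\{2,m\}}$, $m\in\NN$, and put $A_\Gamma=G_\Gamma\oplus C$.

\begin{proposition}\label{prop:epi}
The map $\Gamma\mapsto A_\Gamma$ is a classwise Borel embedding, and $\Gamma\embeds\Delta$ if and only if $A_\Delta$ is an epimorphic image of $A_\Gamma$.
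\end{proposition}

\begin{proof}
First, $G_\Delta$ is generated by the sets $R_{\{m\}}\cdot(\Lambda\cap M_m^\Delta)$. To see this, take $u+\sum_m\xi_mu_m\in G_\Delta$. Choose $e$ such that all $p^eu_m$ lie in $\Lambda$, and integers $r_m\equiv\xi_m\pmod{p^e}$. Subtracting the elements $p^{-e}(\xi_m-r_m)\cdot p^eu_m$ leaves an element of $\Lambda=\Lambda\cap M_0^\Delta$.

Let $g$ lift an embedding $\Gamma\to\Delta$. We have $\varepsilon g=\varepsilon$, and $\varepsilon(\Lambda\cap M_m^\Gamma)$ does not depend on $\Gamma$. Hence
\[
\Lambda\cap M_m^\Delta=g(\Lambda\cap M_m^\Gamma)+(\Lambda\cap M_m^\Delta\cap M_2^\Delta).
\]
So $G_\Delta$ is generated by $g(G_\Gamma)$ and the images of countably many homomorphisms from the groups $R_{\{2,m\}}$. Thus $G_\Gamma\oplus C$ maps onto $G_\Delta$. Since $C\cong C\oplus C$, the group $A_\Gamma$ maps onto $A_\Delta$.

Conversely, $\varepsilon$ extends to a nonzero homomorphism $G_\Delta\to\ZZ_p$ which kills every homomorphic image of $C$. An epimorphism $A_\Gamma\to A_\Delta$ therefore yields $\varphi\colon G_\Gamma\to G_\Delta$ with $\varepsilon\varphi\neq0$. The corresponding linear map $f$ preserves $\ker\varepsilon$, so $f(\emptyset)\neq0$. Proposition~\ref{prop:linear}(iii) gives $\Gamma\embeds\Delta$.

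For a torsion-free abelian group $H$, let $H_0$ be the $p$-adic closure of the subgroup generated by all homomorphic images of $R_{\{0,1\}}$. Since $\operatorname{Hom}(R_{\{0,1\}},C)=0$ and $M_0^\Gamma=M_1^\Gamma=M$, we have $(A_\Gamma)_0=G_\Gamma$. Hence $H\cong A_\Gamma$ if and only if $H_0\cong G_\Gamma$, $H/H_0\cong C$, and every homomorphism from any $R_{\{2,m\}}$ to $H/H_0$ lifts to $H$. The last condition expresses that the extension splits. A homomorphism from a group of finite rank to a torsion-free group is determined by finitely many values. So $H\mapsto H_0$ and the last two conditions are Borel. Now apply Proposition~\ref{prop:tfa} to $H_0$.
\end{proof}

Propositions~\ref{prop:tfa} and~\ref{prop:epi} prove Theorem~\ref{thm:ab}. The orientation of the epimorphism relation does not matter, because analytic quasi-orders are closed under reversal.

\begin{corollary}
Topological embeddability between the connected closed subgroups of $\mathbb T^\NN$, that is, between compact connected metrizable abelian groups, is invariantly universal.
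\end{corollary}

\begin{proof}
The annihilator map is a Borel bijection from $\Subg(\mathbb T^\NN)$ onto the space of subgroups of $\ZZ[\NN]$. So passage to the Pontryagin dual is Borel in both directions. Duality exchanges connected groups with torsion-free groups, and embeddings with epimorphisms in the opposite direction. Apply Theorem~\ref{thm:ab}.
\end{proof}

\subsection{Separable groups with bounded bi-invariant metric}

Fix $K>0$. Doucha \cite{Dou} constructed a separable group $\mathbf D_K$ with a complete bi-invariant metric bounded by $K$ which contains an isometric copy of every such group. Isometric embeddability on $\Subg(\mathbf D_K)$ is invariantly universal by \cite{CMR}. Here no nontrivial variety has to be excluded, and the proof is elementary.

\begin{theorem}
For every nontrivial variety $\VV$, isometric embeddability between the members of $\Subg(\mathbf D_K)$ lying in $\VV$ is invariantly universal.
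\end{theorem}

\begin{proof}
Choose a prime $p$ with $C_p\in\VV$. Given $\Gamma$, assign to a nonzero vector of $\FF_p[\NN]$ the norm $K/2$ if its support is a single vertex, $3K/4$ if its support is an edge, and $K$ otherwise. This defines a complete invariant metric; call the resulting group $G_\Gamma$. An isometric embedding $G_\Gamma\to G_\Delta$ sends coordinate lines injectively to coordinate lines, preserving edges and non-edges. So $\Gamma\mapsto G_\Gamma$ reduces both embeddability and isomorphism.

To realize this as a Borel map into $\Subg(\mathbf D_K)$, fix an isometric copy of the group of the random graph, and embed each $\Gamma$ into that graph in a Borel way. A closed subgroup of $\mathbf D_K$ is a copy of some $G_\Gamma$ exactly when:
\begin{itemize}[leftmargin=2pc]
\item it is an infinite elementary abelian $p$-group with nonzero distances at least $K/2$;
\item it is the direct sum of the lines spanned by its elements of norm $K/2$;
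\item its norm is given by the rule above for a graph on these lines.
\end{itemize}
Borel selectors enumerate such groups, so these conditions and the recovered graph are Borel. Theorem~\ref{thm:FMR} now applies as after Definition~\ref{def:cbe}.
\end{proof}

\end{document}
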